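\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hq}{/\!\!/}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{Upper and lower semisolvability of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Montgomery and Witherspoon extended solvability from finite groups to Hopf algebras in two mutually dual ways,
called lower and upper semisolvability. We show that neither property implies the other. For any two distinct primes
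$p$ and $q$ we construct a triangular semisimple Hopf algebra, of dimension divisible by these primes only, which has
a lower normal series whose factors are group algebras of abelian groups, but has no nontrivial commutative or
cocommutative normal Hopf subalgebra.

The difference persists when the two kinds of series are nested. They generate an infinite strictly increasing
hierarchy, even among Hopf algebras whose composition factors all have dimension $p$ or $q$.
In particular, such Hopf algebras need not be semisolvable in either sense.
\end{abstract}

\maketitle

\section{Overview}

\subsection{}
A finite solvable group can be taken apart from either end. One may pass repeatedly to a normal subgroup with abelian
quotient, or one may repeatedly factor out an abelian normal subgroup. If one of these procedures reaches the trivial
group, then so does the other. For instance, the first procedure ends with an abelian subgroup which is only subnormal.
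Its normal closure is nilpotent, however, and the center of this closure is an abelian normal subgroup with which the
second procedure can start.

\subsection{}
Both procedures make sense for Hopf algebras. Throughout, Hopf algebras are finite dimensional over an algebraically
closed field $k$ of characteristic zero. If $B$ is a normal Hopf subalgebra of $H$ with augmentation ideal $B^+$,
we write $H\hq B:=H/HB^+$.

A {\it lower series} of $H$ is a chain of Hopf subalgebras
$$k=H_0\subset H_1\subset\cdots\subset H_m=H,$$
each normal in the next. Its factors are the quotients $H_i\hq H_{i-1}$. An {\it upper series} is a chain of quotients
$$H=H^{(0)}\to H^{(1)}\to\cdots\to H^{(m)}=k,\qquad H^{(i+1)}=H^{(i)}\hq B_i,$$
and its factors are the normal Hopf subalgebras $B_i\subset H^{(i)}$.
Following S.~Montgomery and S.~Witherspoon \cite{MW}, $H$ is {\it lower} (respectively {\it upper}) {\it semisolvable}
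if it has a lower (respectively upper) series in which every factor is commutative or cocommutative.
They proved that semisimple Hopf algebras of either kind satisfy Kaplansky's conjecture on the dimensions of
simple modules, and that $H$ is upper semisolvable if and only if $H^*$ is lower semisolvable.

The two notions have been used side by side ever since. Thus S.~Natale \cite{N1} proved that semisimple Hopf algebras of
dimension less than $60$ are upper or lower semisolvable up to a twist, and the survey \cite{N3} calls a Hopf algebra
{\it semisolvable} when it has at least one of the two properties.
Many familiar classes have both. This is so for abelian extensions, for semisimple Hopf algebras of
prime power dimension \cite{Ma,MW}, and for twists of group algebras of nilpotent groups \cite{GN1}.
The simple Hopf algebras obtained by twisting in \cite{Ni,GN1} have neither.

The closest earlier comparison of the two kinds of series is in \cite{N2}. There Natale proves Jordan--H\"older theorems for
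lower series, for upper series, and for the {\it composition factors}, that is, the simple Hopf algebras which remain after
$H$ is split by exact sequences as far as possible. She also shows that the lower and upper lengths of a Hopf algebra
may differ. But this happens already for function algebras on finite groups, and so it does not decide the following
question, to which we know of no answer in the literature.

\begin{question}\label{q}
Is every lower semisolvable Hopf algebra upper semisolvable? More generally, is a Hopf algebra semisolvable as soon as
each of its composition factors is commutative or cocommutative?
\end{question}

\subsection{}
Both parts of Question \ref{q} have a negative answer. Fix two distinct primes $p$ and $q$.

\begin{theorem}\label{main}
There are a finite $\{p,q\}$-group $G$ and a twist $J\in kG\otimes kG$ such that the triangular semisimple Hopf algebra
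$D=(kG)^J$ has the following properties.
\begin{enumerate}
\item $D$ has a lower series whose factors are group algebras of abelian groups.
\item Apart from $k$ and $D$, there is exactly one normal Hopf subalgebra of $D$. It has index $p$, and it is neither
commutative nor cocommutative.
\end{enumerate}
Hence $D$ is lower but not upper semisolvable, and $D^*$ is upper but not lower semisolvable.
\end{theorem}

By the result on prime power dimensions quoted above, the number of primes in Theorem \ref{main} cannot be reduced.

One might hope to restore the symmetry by allowing the factors of a lower series to be upper semisolvable, and vice versa,
or by repeating this a bounded number of times. Let $\cL_0=\cU_0$ be the class of Hopf algebras which are commutative or
cocommutative, and put
\begin{equation}\label{classes}
\begin{array}{rcl}
\cL_{n+1}&:=&\{H\mid H\text{ has a lower series with factors in }\cU_n\},\\
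\cU_{n+1}&:=&\{H\mid H\text{ has an upper series with factors in }\cL_n\}.
\end{array}
\end{equation}
Then $\cL_1$ and $\cU_1$ are the two classes of \cite{MW}, and $\cL_n\cup\cU_n\subset\cL_{n+1}\cap\cU_{n+1}$.
The union of all these classes consists of the iterated extensions of commutative and cocommutative Hopf algebras.
At no stage do the two definitions agree.

\begin{theorem}\label{hierarchy}
For every $n\geq 1$ there is a semisimple Hopf algebra $D_n\in\cL_n$ which does not belong to $\cU_n$,
and whose composition factors all have dimension $p$ or $q$.
\end{theorem}

\begin{corollary}\label{neither}
The Hopf algebra $D_n\otimes D_n^*$ lies in $\cL_{n+1}\cap\cU_{n+1}$ but not in $\cL_n\cup\cU_n$.
In particular, a tensor product of two semisolvable Hopf algebras need not be semisolvable, even if all its
composition factors have prime dimension.
\end{corollary}

The step from $n$ to $n+1$ is supplied by the next result. It places an arbitrary semisimple Hopf algebra, up to a
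commutative quotient, inside every nontrivial normal Hopf subalgebra of a larger one.

\begin{proposition}\label{step}
Every semisimple Hopf algebra $K$ is a Hopf subalgebra of a semisimple Hopf algebra $H\neq k$ such that
\begin{enumerate}
\item $H$ has a lower series in which one factor is a quotient of a tensor power of $K$, and the others are group
algebras of abelian $\{p,q\}$-groups, and
\item $K\hq(K\cap B)$ is commutative for every normal Hopf subalgebra $B\neq k$ of $H$.
\end{enumerate}
\end{proposition}

\subsection{}
Our twists are lifted from a subgroup $\la a\ra\times\la b\ra$ of order $p^2$ carrying a symplectic form,
as in \cite{Mo}. The use of such twists to destroy normal Hopf subalgebras of solvable group algebras is due to
C.~Galindo and S.~Natale \cite{GN1}, and Lemma \ref{force} below is an elementary version of their normality
criterion \cite{GN2}. Here we have to destroy normal Hopf subalgebras while keeping the subnormal ones.

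This is achieved through the position of the Lagrangian subgroup $\la a\ra$. It is subnormal in $G$, and so a lower series can
begin with it. The twist then disappears from all later factors. On the other hand, $\la a\ra$ lies in no abelian normal
subgroup of $G$. This forces a normal quotient which kills $a$ to kill $b$ as well, and with it almost all of $G$.

The computations with twists are collected in \S\ref{twist}. In \S\ref{detect} we construct $G$ and study the
normal Hopf subalgebras of twisted smash products with it. The results above are proved in \S\ref{examples}.

\section{Coinvariants in twisted Hopf algebras}\label{twist}

\subsection{}
For a surjective Hopf algebra map $\pi:H\to\bar H$ let
$$H^{\co\pi}:=\{x\mid(\id\otimes\pi)\Delta(x)=x\otimes 1\},\qquad
{}^{\co\pi}H:=\{x\mid(\pi\otimes\id)\Delta(x)=1\otimes x\}.$$
We need the following standard consequences of the Nichols--Zoeller theorem \cite{NZ}. See \cite{S,T},
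or \cite[\S\S 2--3]{N2}.
\begin{itemize}
\item[(a)] $\dim H=\dim H^{\co\pi}\cdot\dim\bar H$, and $H^{\co\pi}$ is stable under the left adjoint action of $H$.
\item[(b)] A Hopf subalgebra $B\subset H$ is normal if and only if $HB^+=B^+H$. In that case
$B=H^{\co\pi}={}^{\co\pi}H$ for the projection $\pi:H\to H\hq B$.
\item[(c)] If $B$ is normal in $H$ and $K\subset H$ is a Hopf subalgebra, then $K\cap B$ is normal in $K$, and
$K\hq(K\cap B)$ is isomorphic to the image of $K$ in $H\hq B$.
\end{itemize}
Recall also that in finite dimension subbialgebras are Hopf subalgebras and biideals are Hopf ideals.

Let $\cL'_n\subset\cL_n$ and $\cU'_n\subset\cU_n$ be the classes obtained from the recursion \eqref{classes} when one starts with
the group algebras of abelian groups only. All composition factors of their members have prime dimension.

\begin{lemma}\label{closure}
Duality interchanges $\cL_n$ and $\cU_n$. Both classes are closed under taking Hopf subalgebras and quotient Hopf algebras,
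and for $n\geq 1$ under tensor products. The same holds for $\cL'_n$ and $\cU'_n$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Dualizing a lower series of $H$ gives an upper series of $H^*$ with the dual
factors, and conversely. This proves the first assertion.

Let $K\subset H$ be a Hopf subalgebra. By (c), the intersections of $K$ with the terms of a lower series of $H$ form a lower series of $K$,
and the images of $K$ in the terms of an upper series form an upper series of $K$. In both cases the new factors are
Hopf subalgebras of the old ones. This gives closure under Hopf subalgebras, and closure under quotients follows by duality.

Finally, lower series $(H_i)$ of $H$ and $(H'_j)$ of $H'$ combine to the lower series of $H\otimes H'$ consisting of the
$H_i\otimes k$ followed by the $H\otimes H'_j$. The case of upper series is dual.
\end{proof}

\subsection{}
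Let $E$ be a Hopf algebra whose group-like elements include a subgroup $\la a\ra\times\la b\ra$, with $a$ and $b$ of order $p$.
Let $\zeta\in k$ be a primitive $p$-th root of unity. Denote by $e_i\in k\la a\ra$ and $f_j\in k\la b\ra$
the primitive idempotents with $ae_i=\zeta^ie_i$ and $bf_j=\zeta^jf_j$, where $i,j\in\F_p$. The element
\begin{equation}\label{J}
J:=\sum_{i,j}\zeta^{ij}e_i\otimes f_j=\sum_i e_i\otimes b^i=\sum_j a^j\otimes f_j
\end{equation}
is given by a bicharacter of the dual group of $\la a,b\ra$, and is therefore a twist.
The Hopf algebra $E^J$ has the same multiplication and counit as $E$, and its comultiplication is
$\Delta^J(x)=J\Delta(x)J^{-1}$. The elements $a$ and $b$ remain group-like.

Conjugation by $J$ preserves every ideal of $E\otimes E$, so $E$ and $E^J$ have the same Hopf ideals.
We use the same letter for a quotient map of $E$ and for the corresponding quotient map of $E^J$.

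Say that $x\in E$ has {\it degree} $(s,t)\in\F_p^2$ if $axa^{-1}=\zeta^sx$ and $bxb^{-1}=\zeta^tx$.
Every subspace normalized by $a$ and $b$ is spanned by such elements. If $x$ has degree $(s,t)$, then
$e_ix=xe_{i-s}$ and $f_jx=xf_{j-t}$, and \eqref{J} yields
\begin{equation}\label{conj}
J(x\otimes 1)J^{-1}=x\otimes b^s,\qquad J(1\otimes x)J^{-1}=a^t\otimes x.
\end{equation}

Let $\pi$ be a quotient map of $E$, and let $U\subset E$ be a Hopf subalgebra on which $\pi$ is trivial, that is,
$\pi(x)=\varepsilon(x)1$ for $x\in U$. Then $(\id\otimes\pi)\Delta(x)=x\otimes 1$ and $(\pi\otimes\id)\Delta(x)=1\otimes x$ on $U$.
By \eqref{conj}, every $x\in U$ of degree $(s,t)$ satisfies
\begin{equation}\label{coinv}
(\id\otimes\pi)\Delta^J(x)=x\otimes\pi(b^s),\qquad(\pi\otimes\id)\Delta^J(x)=\pi(a^t)\otimes x.
\end{equation}

\begin{lemma}\label{force}
Let $B$ be a normal Hopf subalgebra of $E^J$, and let $\pi:E^J\to E^J\hq B$ be the projection. Suppose that $\pi$ is trivial on a
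Hopf subalgebra $U$ of $E$ which contains a nonzero element of degree $(s,t)$. Then $\pi(a^t)=\pi(b^s)$.
\end{lemma}
\begin{proof}
Let $x$ be such an element and put $y=xb^{-s}$. By \eqref{coinv},
$$(\id\otimes\pi)\Delta^J(y)=y\otimes 1,\qquad(\pi\otimes\id)\Delta^J(y)=\pi(a^tb^{-s})\otimes y.$$
By (b), the first equation implies that the right hand side of the second is $1\otimes y$.
\end{proof}

Call a Hopf subalgebra $U\subset E$ {\it admissible} if either it contains $a$ and $b$, or it contains $a$ in its center
and is normalized by $b$. The next lemma says that the twist has no effect on a quotient of two admissible Hopf subalgebras.

\begin{lemma}\label{admissible}
Admissible Hopf subalgebras of $E$ are also Hopf subalgebras of $E^J$. If $U'\subset U$ are admissible and $U'$ is normal in $U$,
then $U'$ is normal in $U$ for the twisted structure as well, and the Hopf algebra $U\hq U'$ is the same for both structures.
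\end{lemma}
\begin{proof}
If $a,b\in U$, then $J\in U\otimes U$, and $J\equiv 1\otimes 1$ modulo $(a-1)\otimes 1$.
In the other case $U\otimes U$ is spanned by tensors $x\otimes y$, where $x$ and $y$ have degrees $(0,t')$ and $(0,t)$.
For these, \eqref{conj} gives
$$J(x\otimes y)J^{-1}=xa^t\otimes y.$$
Thus in both cases $\Delta^J(U)\subset U\otimes U$, and $\Delta^J$ agrees with $\Delta$ on $U$ modulo the ideal of $U\otimes U$
generated by $(a-1)\otimes 1$.

By (b), normality of $U'$ in $U$ depends only on the multiplication and the counit.
Since $a-1\in(U')^+$, the two comultiplications induce the same one on $U/U(U')^+$.
\end{proof}

\section{Detecting normal Hopf subalgebras}\label{detect}

\subsection{}\label{group}
Let $\beta$ generate a group of order $p$, let $Q$ be a nontrivial irreducible $\F_q\la\beta\ra$-module, and put
$L=Q\rtimes\la\beta\ra$. Then $\beta-1$ is invertible on $Q$, the conjugates of $\beta$ generate $L$,
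and $Q$ is the only minimal normal subgroup of $L$.

Since $p\nmid|Q|$, there is an irreducible $\F_pL$-module $V$ on which $Q$ acts nontrivially.
It is faithful, and $\dim V\geq 2$ because $L$ is not abelian.
The group $V\rtimes L$ acts on the additive group $W$ of all functions $V\to V$ by
$$(v\cdot f)(x)=f(x-v),\qquad(\ell\cdot f)(x)=\ell f(\ell^{-1}x),\qquad v\in V,\ \ell\in L.$$
Note that $W$ is a free module over the group algebra $\F_p[V]$. Set
$$P:=W\rtimes V,\qquad \Gamma:=P\rtimes L.$$
The constant functions form a central subgroup $Z$ of the $p$-group $P$. It is the group of $V$-fixed points of $W$, and it is
isomorphic to $V$ as an $L$-module. Fix a nontrivial element $\alpha$ of the complement $V<P$.

\begin{lemma}\label{gamma}
\begin{enumerate}
\item Every nontrivial normal subgroup of $\Gamma$ contains $Z$. In particular, $\Gamma$ has trivial center.
\item The element $\alpha$ does not centralize its normal closure in $\Gamma$.
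\item The conjugates of $\beta$ generate $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $L$ is faithful on $Z$ and $V$ is faithful on $W$, we have $C_\Gamma(W)=W$. A nontrivial normal subgroup therefore meets $W$
nontrivially. The $p$-group $V$ has a nontrivial fixed point in this intersection, so the subgroup meets $Z$.
It then contains $Z$, by irreducibility.

(2) The normal closure contains $V$, by irreducibility. Hence it contains $(\alpha'-1)W$, where $\alpha'\in V$ is chosen
linearly independent of $\alpha$. Since $(\alpha-1)(\alpha'-1)\neq 0$ in $\F_p[V]$ and $W$ is free, $\alpha$ acts nontrivially on $(\alpha'-1)W$.

(3) The normal closure of $\beta$ contains $L$, hence $[V,L]=V$, and hence $[W,V]$. Summing the values of a function identifies
$W/[W,V]$ with the $L$-module $V=[V,L]$. So the normal closure contains $W$ as well.
\end{proof}

Now define the solvable $\{p,q\}$-group
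$$G:=\Gamma\wr C_p=N\rtimes C_p,\qquad N:=\Gamma_1\times\cdots\times\Gamma_p.$$
The copies of $Z,W,P,Q,L$ in $\Gamma_i$ are denoted by $Z_i,W_i,P_i,Q_i,L_i$, and we put $\tilde Z:=Z_1\times\cdots\times Z_p$.
Let $a$ be the copy of $\alpha$ in $\Gamma_1$, and let $b$ be the copy of $\beta$ in $\Gamma_2$.
From now on $J$ is the twist \eqref{J} attached to these two elements.

Observe that $a$ centralizes $\tilde Z$ while $b$ does not, and that the conjugates of $b$ generate $N$.
Moreover, every nontrivial normal subgroup $X$ of $G$ contains $\tilde Z$. Indeed, $C_G(N)=1$, so $X\cap N\neq 1$,
and $[X\cap N,\Gamma_i]\neq 1$ for some $i$. This commutator is a normal subgroup of $\Gamma_i$ lying in $X$.
By Lemma \ref{gamma}(1), $X$ contains $Z_i$, and therefore all its conjugates.

\subsection{}\label{smash}
Let $A$ be a Hopf algebra on which $G$ acts by Hopf algebra automorphisms, with $P_1\times\cdots\times P_p$ acting trivially.
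Let $E=A\rtimes G$ be the smash product, with the tensor product coalgebra structure, and put
$$H:=E^J,\qquad D:=(kG)^J.$$
Thus $D$ is the case $A=k$ of $H$.

\begin{proposition}\label{lower}
The Hopf algebra $H$ has a lower series in which one factor is $A$ and the others are group algebras of abelian $\{p,q\}$-groups.
\end{proposition}
\begin{proof}
Consider the chain
\begin{equation}\label{chain}
\la a\ra\ \lhd\ \la a\ra\times W_2\ \lhd\ \la a\ra\times P_2\ \lhd\ \la a\ra\times P_2Q_2\ \lhd\ \la a\ra\times\Gamma_2,
\end{equation}
whose factors are abelian. Since $\la a\ra$ is subnormal in the $p$-group $P_1$, the last term is subnormal in the solvable group $G$.
So \eqref{chain} extends to a series
$$\la a\ra=X_0\lhd X_1\lhd\cdots\lhd X_m=G$$
with abelian factors. In $E$ we obtain a lower series
$$k\subset k\la a\ra\subset A\rtimes X_0\subset A\rtimes X_1\subset\cdots\subset A\rtimes X_m=E.$$
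Because $a$ acts trivially on $A$, its factors are $k\la a\ra$, $A$ and the $k[X_i/X_{i-1}]$.

All terms other than $k$ are admissible. Indeed, $k\la a\ra$ and the terms coming from \eqref{chain} contain $a$ in their centers and
are normalized by $b$, and the remaining terms contain $a$ and $b$.
By Lemma \ref{admissible}, the same chain is a lower series of $H$, with the same factors.
\end{proof}

\begin{lemma}\label{collapse}
Let $B$ be a normal Hopf subalgebra of $H$. If the projection $\pi:H\to H\hq B$ is not injective on $kG$,
then $\pi(N)=1$ and $kN\subset B$.
\end{lemma}
\begin{proof}
Regard $\pi$ as a quotient map of $E$. Distinct group-like elements are linearly independent, so the normal subgroup
$X:=\{g\in G\mid\pi(g)=1\}$ is nontrivial. Hence it contains $\tilde Z$. We apply Lemma \ref{force} twice, with $U=kX$.

Since $a$ centralizes $\tilde Z$ and $b$ does not, $k\tilde Z$ has a nonzero element of degree $(0,t)$ with $t\neq 0$.
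Thus $\pi(a^t)=1$, that is, $a\in X$. Now Lemma \ref{gamma}(2) shows that $a$ does not centralize $X$, and so
$kX$ has a nonzero element of degree $(s,t')$ with $s\neq 0$. Thus $\pi(b^s)=\pi(a^{t'})=1$, that is, $b\in X$.

Consequently $N\subset X$. Finally, $kN$ is a Hopf subalgebra of $H$ on which $\pi$ is trivial, so it lies in $H^{\co\pi}=B$.
\end{proof}

\begin{corollary}\label{three}
The normal Hopf subalgebras of $D$ are $k$, $(kN)^J$ and $D$.
\end{corollary}
\begin{proof}
The Hopf subalgebra $(kN)^J$ is normal by Lemma \ref{admissible}. By Lemma \ref{collapse} it is contained in every normal Hopf
subalgebra other than $k$. Its index is the prime $p$, so the Nichols--Zoeller theorem leaves no further possibility.
\end{proof}

For general $A$ we must also deal with normal Hopf subalgebras that lie inside $A$.

\begin{proposition}\label{contains}
Suppose that $k$ is the only normal Hopf subalgebra of $A$ which is fixed pointwise by $N$.
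Then every normal Hopf subalgebra $B\neq k$ of $H$ contains $kN$.
\end{proposition}
\begin{proof}
Let $\rho:H\to D$ be the quotient map which is trivial on $A$ and is the identity on $kG$.
Then $\rho(B)$ is a normal Hopf subalgebra of $D$.

Assume first that $\rho(B)=k$, so that $B\subset H^{\co\rho}\cap{}^{\co\rho}H$. Every $x\in A$ is a sum $\sum_tx_t$ of elements
$x_t\in A$ of degree $(0,t)$, and \eqref{coinv} gives
$$(\id\otimes\rho)\Delta^J(x)=x\otimes 1,\qquad(\rho\otimes\id)\Delta^J(x)=\sum_ta^t\otimes x_t.$$
By the first equation and (a), $H^{\co\rho}=A$. By the second, an element of $A$ lies in ${}^{\co\rho}H$ only if it commutes with $b$.
Hence $B\subset A$, and $B$ commutes with $a$ and $b$. It follows that $B\otimes B$ commutes with $J$, so that $\Delta=\Delta^J$ on $B$.
Thus $B$ is a Hopf subalgebra of $E$, and it is normal in $E$ by (b). In particular, $B$ is normal in $A$ and stable under $G$.
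The kernel of the action of $G$ on $B$ is a normal subgroup containing $b$, so it contains $N$.
Our hypothesis now gives $B=k$, a contradiction.

Therefore $b\in\rho(B)$, by Corollary \ref{three}. Choose $x\in B$ with $\rho(x)=b$, and note that $\varepsilon(x)=1$.
Let $\pi'$ be the quotient map $E\to A\rtimes(G/\tilde Z)$. Since $a$ centralizes $\tilde Z$, we get
$H^{\co\pi'}=k\tilde Z$ from \eqref{coinv} and (a). Hence $k\tilde Z$ is stable under the left adjoint action $\ad$ of $H$.
For $z\in\tilde Z$ the element $\ad(x)(z)$ thus lies in $kG$, and so
$$\ad(x)(z)=\rho\bigl(\ad(x)(z)\bigr)=\ad(b)(z)=bzb^{-1}.$$
The projection $\pi:H\to H\hq B$ sends $x$ to $1$. Applying it, we obtain $\pi(bzb^{-1})=\pi(z)$ for all $z\in\tilde Z$.
As $b$ does not centralize $\tilde Z$, the map $\pi$ is not injective on $kG$, and Lemma \ref{collapse} applies.
\end{proof}

\section{Examples}\label{examples}

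\subsection{Proof of Theorem \ref{main}}
Take $G$ and $J$ as in \S\ref{group}. As a twist of a group algebra, $D=(kG)^J$ is triangular and semisimple.
Part (1) is Proposition \ref{lower} with $A=k$.

By Corollary \ref{three}, the only normal Hopf subalgebra other than $k$ and $D$ is $(kN)^J$. It has index $p$, and it is not commutative.
To see that it is not cocommutative, let $\pi'$ be the quotient map $kG\to k[G/\tilde Z]$, and let $x\in k\tilde Z$ be a nonzero
element of degree $(0,t)$ with $t\neq 0$. By \eqref{coinv},
$$(\id\otimes\pi')\Delta^J(x)=x\otimes 1,\qquad(\pi'\otimes\id)\Delta^J(x)=\pi'(a^t)\otimes x.$$
Since $a^t\notin\tilde Z$, the tensor $\Delta^J(x)$ is not symmetric. This proves (2).

The first nontrivial factor of any upper series of $D$ is $(kN)^J$ or $D$. Hence $D$ is not upper semisolvable.
The assertion about $D^*$ follows by duality.\qed

\begin{remark}
For $p=2$ and $q=3$ we have $L=S_3$ and $V=\F_2^2$. In this case $|\Gamma|=2^{11}\cdot 3$ and $\dim D=2^{23}\cdot 3^2$.
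We have not tried to minimize the dimension.
\end{remark}

\subsection{Proof of Proposition \ref{step}}
We apply \S\ref{smash} to a quotient $A$ of a tensor power of $K$. The tensor power itself need not satisfy the hypothesis of
Proposition \ref{contains}, because a central group-like element $z\in K$ gives rise to the fixed central group-like element
$z\otimes\cdots\otimes z$.

The group $L$ acts on the set $Q$ by affine maps. Through its quotient $L\wr C_p$, the group $G$ then acts on the disjoint union
$\Omega=\Omega_1\sqcup\cdots\sqcup\Omega_p$ of $p$ copies of $Q$, and hence on $K^{\otimes\Omega}$.
For a $K$-module $S$ and $u\in\Omega$, let $S_u$ denote $S$ with $K^{\otimes\Omega}$ acting through the tensor factor at $u$, the other
factors acting by the counit. Consider the simple $K^{\otimes\Omega}$-modules
\begin{equation}\label{gens}
S_u\otimes S_v^*,\qquad S\text{ a simple $K$-module},\quad u\neq v\text{ in the same }\Omega_i.
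\end{equation}
The common annihilator $I$ of all tensor products of such modules is a biideal, and it is stable under $G$. Put
$$A:=K^{\otimes\Omega}/I.$$

\begin{lemma}\label{A}
\begin{enumerate}
\item For each $u\in\Omega$, the tensor factor at $u$ maps injectively onto a Hopf subalgebra $K_u\simeq K$ of $A$.
\item If a normal Hopf subalgebra $B\subset A$ is fixed pointwise by $N$, then $B=k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The restriction of the $A$-module $S_u\otimes S_v^*$ to the factor at $u$ is a multiple of $S$. So the kernel in question annihilates all
simple $K$-modules, and it is zero because $K$ is semisimple.

(2) It suffices to show that $B$ acts by the counit on each module \eqref{gens}. It then acts by the counit on all their
tensor products, whose direct sum is a faithful $A$-module.

Let $u\neq v$ be in $\Omega_i$. The affine map $g:y\mapsto\beta y+(v-\beta u)$ is an element of $L_i$ with $g(u)=v$.
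Since $\beta-1$ is invertible on $Q$, it has a fixed point $w\in\Omega_i$, which is necessarily different from $u$ and $v$.
The $A$-modules
$$Y=S_u\otimes S_w^*,\qquad Y'=S_v\otimes S_w^*$$
have the same underlying space, and their structures differ by the automorphism $g$ of $A$. As $g$ fixes $B$ pointwise,
the identity map $\iota:Y'\to Y$ is $B$-linear. In other words, $\iota$ is a $B$-invariant element of the $A$-module
$$\mathrm{Hom}_k(Y',Y)\simeq S_u\otimes S_v^*\otimes\mathrm{End}_k(S^*)_w.$$
Under this identification $\iota$ lies in $S_u\otimes S_v^*\otimes k\,\id_{S^*}$, which is a submodule isomorphic to
$S_u\otimes S_v^*$. So the simple module $S_u\otimes S_v^*$ has a nonzero $B$-invariant vector.
The $B$-invariants form an $A$-submodule, since $B$ is normal. Hence they exhaust the module.
\end{proof}

Let $H=(A\rtimes G)^J$. It is semisimple, because $A$ is semisimple and $k$ has characteristic zero.
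Part (1) of Proposition \ref{step} is Proposition \ref{lower}.

Fix $u\in\Omega_1$. Both $a$ and $b$ commute with $K_u$, so $\Delta^J=\Delta$ on $K_u$. Thus $K_u$ is a Hopf subalgebra of $H$,
which we identify with $K$. Let $B\neq k$ be a normal Hopf subalgebra of $H$, with projection $\pi:H\to H\hq B$.
By Lemma \ref{A}(2) and Proposition \ref{contains}, $\pi(N)=1$. Choose $g\in N$ with $g(u)=v\neq u$. Then
$$\pi(K_u)=\pi(gK_ug^{-1})=\pi(K_v).$$
Since $K_u$ and $K_v$ commute with each other, $\pi(K_u)$ is commutative. By (c), this image is $K\hq(K\cap B)$, which proves (2).\qed

\subsection{Proof of Theorem \ref{hierarchy}}
We construct, by induction on $n$, semisimple Hopf algebras $D_n\in\cL'_n\setminus\cU_n$ whose dimensions have no prime divisors
other than $p$ and $q$. The assertion on composition factors then follows. By Theorem \ref{main} we may take $D_1=D$.

Given $D_n$, put $K=D_n^*$. By Lemma \ref{closure},
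\begin{equation}\label{K}
K\in\cU'_n,\qquad K\notin\cL_n.
\end{equation}
Let $D_{n+1}$ be the Hopf algebra which Proposition \ref{step} attaches to $K$.
A quotient of a tensor power of $K$ belongs to $\cU'_n$ by Lemma \ref{closure}, and its dimension divides a power of $\dim K$ by (a).
So Proposition \ref{step}(1) shows that $D_{n+1}\in\cL'_{n+1}$, and that its dimension has the required form.

Suppose that $D_{n+1}\in\cU_{n+1}$. Then $D_{n+1}$ has a normal Hopf subalgebra $B\neq k$ with $B\in\cL_n$.
By Lemma \ref{closure}, $K\cap B\in\cL_n$, that is, $K\cap B$ has a lower series with factors in $\cU_{n-1}$.
By (c) and Proposition \ref{step}(2), $K\cap B$ is normal in $K$ with commutative quotient.
Appending $K$ to this series, we find that $K\in\cL_n$, contrary to \eqref{K}.\qed

\subsection{Proof of Corollary \ref{neither}}
Both $D_n$ and $D_n^*$ lie in $\cL_{n+1}\cap\cU_{n+1}$, and by Lemma \ref{closure} so does their tensor product.
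This tensor product contains the Hopf subalgebras $D_n\notin\cU_n$ and $D_n^*\notin\cL_n$.
By the same lemma, it belongs to neither $\cU_n$ nor $\cL_n$. The last assertion of the corollary is the case $n=1$.\qed

\begin{thebibliography}{GN2}

\bibitem[GN1]{GN1} C. Galindo and S. Natale, \emph{Simple Hopf algebras and deformations of finite groups},
Math. Res. Lett. \textbf{14} (2007), 943--954.

\bibitem[GN2]{GN2} C. Galindo and S. Natale, \emph{Normal Hopf subalgebras in cocycle deformations of finite groups},
Manuscripta Math. \textbf{125} (2008), 501--514.

\bibitem[Ma]{Ma} A. Masuoka, \emph{The $p^n$ theorem for semisimple Hopf algebras},
Proc. Amer. Math. Soc. \textbf{124} (1996), 735--737.

\bibitem[MW]{MW} S. Montgomery and S. J. Witherspoon, \emph{Irreducible representations of crossed products},
J. Pure Appl. Algebra \textbf{129} (1998), 315--326.

\bibitem[Mo]{Mo} M. V. Movshev, \emph{Twisting in group algebras of finite groups},
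Funct. Anal. Appl. \textbf{27} (1993), 240--244.

\bibitem[N1]{N1} S. Natale, \emph{Semisolvability of semisimple Hopf algebras of low dimension},
Mem. Amer. Math. Soc. \textbf{186} (2007), no. 874.

\bibitem[N2]{N2} S. Natale, \emph{Jordan--H\"older theorem for finite dimensional Hopf algebras},
Proc. Amer. Math. Soc. \textbf{143} (2015), 5195--5211.

\bibitem[N3]{N3} S. Natale, \emph{On the notion of exact sequence: from Hopf algebras to tensor categories},
arXiv:2003.12420.

\bibitem[NZ]{NZ} W. D. Nichols and M. B. Zoeller, \emph{A Hopf algebra freeness theorem},
Amer. J. Math. \textbf{111} (1989), 381--385.

\bibitem[Ni]{Ni} D. Nikshych, \emph{$K_0$-rings and twisting of finite dimensional semisimple Hopf algebras},
Comm. Algebra \textbf{26} (1998), 321--342.

\bibitem[S]{S} H.-J. Schneider, \emph{Some remarks on exact sequences of quantum groups},
Comm. Algebra \textbf{21} (1993), 3337--3357.

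\bibitem[T]{T} M. Takeuchi, \emph{Quotient spaces for Hopf algebras},
Comm. Algebra \textbf{22} (1994), 2503--2523.

\end{thebibliography}

\end{document}
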